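\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[body={16cm,22.7cm},centering]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem*{mtheorem}{Main Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\Os}{\mathcal{E}}
\newcommand{\Sf}{\mathbb{S}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Gaussian isoperimetric stability via hypercontractivity]
{Sharp stability of the Gaussian isoperimetric inequality\\ via hypercontractivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
\begin{minipage}{13cm}
\small{
\noindent {\bf Abstract.}
We give a short proof of a theorem of Barchiesi, Brancolini and Julin: the Gaussian
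isoperimetric deficit of a set bounds, linearly and independently of the dimension, the distance
from its barycenter to that of a suitable half-space of equal measure. We keep the optimal
dependence on the mass and obtain a slightly smaller constant. The proof consists of one
differentiation along the Ornstein--Uhlenbeck semigroup and one estimate based on direct and
reverse hypercontractivity. It needs neither a minimization problem nor regularity theory.
}
\end{minipage}
\end{center}

\bigskip

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

\noindent
Half-spaces minimize the Gaussian perimeter under a constraint on the Gaussian measure.
This is the theorem of Borell \cite{Bor} and Sudakov--Tsirelson \cite{SuCi}, and
Carlen--Kerce \cite{CK} showed that there are no other minimizers.

The stability problem asks how close to a half-space an almost minimizer must be.
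Cianchi--Fusco--Maggi--Pratelli \cite{CFMP} found the sharp rate, with a constant depending on the
dimension. Mossel--Neeman \cite{MN,MN2} removed the dimension at the price of a weaker rate,
and Eldan \cite{EL}, who proposed to measure the distance through barycenters, came within a
logarithm of the sharp one. The problem was settled by Barchiesi--Brancolini--Julin \cite{BBJ};
see \cite{Yu} for a recent application of their estimate. Their proof, the only one we know of, is
variational. It shows that half-spaces minimize the perimeter penalized by the barycenter, and it
uses the regularity theory of almost minimal boundaries, a bound on the singular set, and the first and
second variations. In this paper we prove the same estimate by smoothing the given set.

Let us fix the setting, with the normalizations of \cite{BBJ}. We write $\gamma$ for the standard
Gaussian measure on $\R^n$ and $\phi$ for the standard normal distribution function.
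If a Borel set $E\subset\R^n$ has locally finite perimeter and reduced boundary $\partial^*E$, its
\emph{Gaussian perimeter} is
\[
P_\gamma(E):=\Ha^{n-1}_\gamma(\partial^*E),\qquad\text{where}\quad
d\Ha^{n-1}_\gamma:=(2\pi)^{-\frac{n-1}{2}}e^{-\frac{|x|^2}{2}}\,d\Ha^{n-1};
\]
for any other Borel set $P_\gamma(E):=\infty$. The \emph{barycenter} of $E$ is
$b(E):=\int_E x\,d\gamma(x)$. For $\omega\in\Sf^{n-1}$ and $s\in\R$, the half-space
$H_{\omega,s}:=\{x:\la x,\omega\ra<s\}$ has measure $\phi(s)$, perimeter $e^{-s^2/2}$ and
barycenter $-b_s\omega$, where $b_s:=e^{-s^2/2}/\sqrt{2\pi}$. When $\gamma(E)=\phi(s)$, the
\emph{deficit} and the \emph{strong asymmetry} of $E$ are
\[
D(E):=P_\gamma(E)-e^{-\frac{s^2}{2}},\qquad
\beta(E):=\min_{\omega\in\Sf^{n-1}}|b(E)-b(H_{\omega,s})|.
\]

\begin{mtheorem}
Let $n\geq1$, $s\in\R$, and let $E\subset\R^n$ be a Borel set with $\gamma(E)=\phi(s)$. Then
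\begin{equation}\label{main}
\beta(E)\leq c\,(1+s^2)\,D(E),\qquad c=\frac{64}{\sqrt{2\pi}}.
\end{equation}
\end{mtheorem}

This is the Main Theorem of \cite{BBJ}, where it is also shown that the linear rate and the factor
$1+s^2$ are optimal. Our constant is about $25.5$, against $12\sqrt{2\pi}\approx30.1$ in the arXiv
version of that paper. The bounds on the Fraenkel asymmetry and on the excess follow in a few lines
(Corollary \ref{cor}). Beyond elementary properties of the Ornstein--Uhlenbeck semigroup and the
divergence theorem, we use only the hypercontractive inequalities of Nelson \cite{Ne} and
Borell \cite{Bor2}. The isoperimetric inequality itself is obtained along the way.

Several ingredients of the argument are known. The gradient bound \eqref{pointwise} is due to
Bakry--Ledoux \cite{BL}, and the computation in Proposition \ref{deficit} is a known way to pass
from that bound to isoperimetry (see \cite{BL} and \cite[Chapter 8]{BGL}, and \cite{Bob} for the
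corresponding functional inequality). Reading the gradient as the barycenter of a rescaled set is
central in \cite{EL}. Hypercontractivity was applied to isoperimetry by Ledoux \cite{Le}, and its
use with an exponent close to $1$ is familiar from \cite{KKL}. The work closest to ours in method
is \cite{MN}. It combines the same semigroup with H\"older's inequality and reverse
hypercontractivity, in order to remove a weight from the Hessian term in the Carlen--Kerce formula.
What we believe to be new is the contraction estimate of Lemma \ref{contraction}, together with the
observation that it turns the first order computation of Proposition \ref{deficit} into the sharp
stability estimate. No Hessian has to be estimated, and the semigroup never has to be inverted.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Notation and preliminaries}\label{notation}

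\noindent
Integrals without a domain are over $\R^n$. For a function or a vector field $f$ and $p\neq0$ we
set $\|f\|_p:=(\int|f|^p\,d\gamma)^{1/p}$, also when $p<1$. The isoperimetric profile is
\[
I(t):=e^{-\frac{\phi^{-1}(t)^2}{2}}\quad\text{for }t\in(0,1),\qquad I(0)=I(1):=0.
\]
It is continuous, $0\leq I\leq1$, and on $(0,1)$ it satisfies $I'=-\sqrt{2\pi}\,\phi^{-1}$ and
$I''=-2\pi/I$.

If $\gamma(E)=\phi(s)$ and $\omega\in\Sf^{n-1}$, then
\begin{equation}\label{bathtub id}
\la b(E),\omega\ra+b_s=\int(\chi_E-\chi_{H_{\omega,s}})(\la x,\omega\ra-s)\,d\gamma
=\int_{E\triangle H_{\omega,s}}|\la x,\omega\ra-s|\,d\gamma\geq0.
\end{equation}
Since $\omega$ is arbitrary, this gives
\begin{equation}\label{bathtub}
\sqrt{2\pi}\,|b(E)|\leq I(\gamma(E))\qquad\text{and}\qquad\beta(E)=b_s-|b(E)|.
\end{equation}

We parametrize the Ornstein--Uhlenbeck semigroup by the correlation $r\in[0,1]$:
\[
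T_rf(x):=\int f\bigl(rx+\sqrt{1-r^2}\,y\bigr)\,d\gamma(y).
\]
For $r<1$ we have $T_rf(x)=\int p_r(x,z)f(z)\,dz$, where $p_r(x,\cdot)$ is the Gaussian density
with mean $rx$ and covariance $(1-r^2)\,\mathrm{Id}$. The operators $T_r$ are symmetric in
$L^2(\gamma)$ and preserve $\gamma$-integrals. They satisfy $T_rT_t=T_{rt}$,
$\nabla T_rf=rT_r\nabla f$ and $r\partial_rT_rf=-LT_rf$, where $L:=\Delta-\la x,\nabla\ra$;
see \cite[Section 2.7]{BGL}. For bounded $f$ we shall use three classical inequalities:
\begin{align}
\|T_rf\|_2&\leq r\|f\|_2 &&\text{if }\textstyle\int f\,d\gamma=0,\label{gap}\\
\|T_rf\|_q&\leq\|f\|_p &&\text{if }1<p\leq q<\infty\text{ and }r^2\leq\tfrac{p-1}{q-1},\label{nelson}\\
\|T_rf\|_q&\geq\|f\|_p &&\text{if }f\geq0,\ q<0<p<1\text{ and }r^2\leq\tfrac{1-p}{1-q}.\label{borell}
\end{align}
The first is immediate from the Hermite expansion, the second is Nelson's theorem \cite{Ne}, and
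the third is Borell's \cite{Bor2}. Inequality \eqref{gap} extends to vector fields by summing over
the components, and \eqref{nelson} extends because $|T_rf|\leq T_r|f|$.

Finally, if $P_\gamma(E)<\infty$ and $\nu^E$ is the exterior normal, the divergence theorem
\cite{Ma} gives
\begin{equation}\label{divergence}
\int_E\nabla\psi\,dz=\int_{\partial^*E}\psi\,\nu^E\,d\Ha^{n-1}
\end{equation}
for $\psi\in C^1_c(\R^n)$. By a cut-off and dominated convergence, \eqref{divergence} also holds for
every $\psi\in C^1(\R^n)$ such that $\nabla\psi$ is Lebesgue integrable and
$|\psi(z)|\leq Ce^{-|z|^2/2}$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Overview of the proof}\label{idea}

\noindent
We study the vector fields
\begin{equation}\label{def V}
V_r:=\frac{\sqrt{2\pi}}{r}\,\nabla T_r\chi_E,\qquad 0<r<1,
\end{equation}
which are averages of the interior normal of $E$. Their $L^1$ norms lie between
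$\sqrt{2\pi}\,|b(E)|$ and $P_\gamma(E)$. The difference $P_\gamma(E)-\|V_r\|_1$ measures the
cancellation between normals that point in different directions, and it vanishes for a half-space.

The proof has two parts. First, the deficit dominates an average in $r$ of this cancellation
(Proposition \ref{deficit}). Second, a fixed fraction of the largest possible cancellation,
$P_\gamma(E)-\sqrt{2\pi}\,|b(E)|$, has already taken place when $r^2$ is a small multiple of
$1/(1+s^2)$ (Lemma \ref{contraction}). These values of $r$ carry a weight of order $1/(1+s^2)$ in
the average, and \eqref{main} follows.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Smoothing of the normal}\label{smoothing}

\noindent
In the next two propositions $\gamma(E)=\phi(s)$, $P_\gamma(E)<\infty$, and $V_r$ is given by
\eqref{def V}. We write $u_r:=T_r\chi_E$, which is smooth and takes values in $(0,1)$ for $0<r<1$.

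\begin{proposition}\label{properties}
For $r,t\in(0,1)$ we have
\begin{equation}\label{pointwise}
|V_r|\leq\frac{I(u_r)}{\sqrt{1-r^2}}
\end{equation}
and
\begin{equation}\label{basic}
V_{rt}=T_rV_t,\qquad\int V_r\,d\gamma=\sqrt{2\pi}\,b(E),\qquad\|V_r\|_1\leq P_\gamma(E).
\end{equation}
\end{proposition}

\begin{proof}
Fix $x$ and let $F:=\{y:rx+\sqrt{1-r^2}\,y\in E\}$. Then $u_r(x)=\gamma(F)$, and differentiating
the kernel gives $\nabla u_r(x)=r\,b(F)/\sqrt{1-r^2}$. So \eqref{pointwise} is \eqref{bathtub}
applied to $F$.

The first identity in \eqref{basic} follows from $\nabla u_{rt}=rT_r\nabla u_t$. The second follows
from $\int\nabla u_r\,d\gamma=\int x\,u_r\,d\gamma=\int_ET_rx\,d\gamma=r\,b(E)$. Finally,
$\nabla_xp_r=-r\nabla_zp_r$, so that by \eqref{divergence}
\[
V_r(x)=-\sqrt{2\pi}\int_{\partial^*E}p_r(x,z)\,\nu^E(z)\,d\Ha^{n-1}(z).
\]
Since $\int p_r(x,z)\,d\gamma(x)=(2\pi)^{-n/2}e^{-|z|^2/2}$, we get $\|V_r\|_1\leq P_\gamma(E)$.
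\end{proof}

\begin{proposition}\label{deficit}
The deficit satisfies
\begin{equation}\label{deficit bound}
D(E)\geq\int_0^1\bigl(P_\gamma(E)-\|V_r\|_1\bigr)\frac{r\,dr}{\sqrt{1-r^2}}.
\end{equation}
In particular, $P_\gamma(E)\geq e^{-s^2/2}$.
\end{proposition}

\begin{proof}
Let $J(r):=\int I(u_r)\,d\gamma$. In $L^1(\gamma)$ we have $u_r\to\phi(s)$ as $r\to0$ and
$u_r\to\chi_E$ as $r\to1$. Hence $J(0^+)=e^{-s^2/2}$ and $J(1^-)=0$. Integrating by parts and using
$I''=-2\pi/I$ and \eqref{pointwise}, we find
\[
-J'(r)=\frac1r\int I'(u_r)\,Lu_r\,d\gamma
=\frac{2\pi}{r}\int\frac{|\nabla u_r|^2}{I(u_r)}\,d\gamma
=r\int\frac{|V_r|^2}{I(u_r)}\,d\gamma\leq\frac{r}{\sqrt{1-r^2}}\,\|V_r\|_1.
\]
The computation is legitimate because, locally uniformly in $r\in(0,1)$, the first two space
derivatives of $u_r$ are bounded, while $I'(u_r)$ is Lipschitz in $x$ by \eqref{pointwise} and so
grows at most linearly. Now integrate over $(0,1)$ and use $\int_0^1r(1-r^2)^{-1/2}\,dr=1$ to obtain
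\eqref{deficit bound}. The integrand there is non-negative by \eqref{basic}.
\end{proof}

We come to the main estimate. It concerns arbitrary bounded vector fields, and the set $E$ plays no
role in it.

\begin{lemma}\label{contraction}
Let $s\in\R$ and $\frac12e^{-s^2/2}\leq a\leq1$. Let $V:\R^n\to\R^n$ be measurable, with
$|V|\leq1$ and $\|V\|_1\leq a$, and put $m:=\int V\,d\gamma$. Then for every $\theta\in(0,1]$
\[
\|T_rV\|_1\leq\theta a+(1-\theta)|m|,\qquad\text{where }\ r=\frac{\theta}{\sqrt{8(1+s^2)}}.
\]
\end{lemma}

\begin{proof}
\textbf{Step 1.} We reduce the claim to a weighted $L^2$ inequality. Choose $\lambda\in[0,1]$ so
that $w:=|V|+\lambda(1-|V|)$ has integral $a$, and set
\[
W:=V-\frac ma\,w.
\]
Then $|V|\leq w\leq1$, $T_rw>0$ and $\int W\,d\gamma=0$. On $\{w=0\}$ both $V$ and $W$ vanish, and
there we read the quotients below as $0$. Expanding the squares, and using the Cauchy--Schwarz
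inequality in the second line, we have
\begin{align*}
a\int\frac{|W|^2}{w}\,d\gamma&=a\int\frac{|V|^2}{w}\,d\gamma-|m|^2\leq a^2-|m|^2,\\
a\int\frac{|T_rW|^2}{T_rw}\,d\gamma&=a\int\frac{|T_rV|^2}{T_rw}\,d\gamma-|m|^2\geq\|T_rV\|_1^2-|m|^2.
\end{align*}
It is therefore enough to prove that
\begin{equation}\label{chi}
\int\frac{|T_rW|^2}{T_rw}\,d\gamma\leq\theta^2\int\frac{|W|^2}{w}\,d\gamma.
\end{equation}
Indeed, since $|m|\leq a$, this yields
$\|T_rV\|_1^2\leq\theta^2a^2+(1-\theta^2)|m|^2\leq\bigl(\theta a+(1-\theta)|m|\bigr)^2$.

\vspace{4pt}
\noindent\textbf{Step 2.} We prove \eqref{chi}. Let $\e:=1/(1+s^2)$, so that
$T_r=T_{1/\sqrt2}\,T_{\theta/2}\,T_{\sqrt\e}$. Applying \eqref{nelson}, \eqref{gap} and
\eqref{nelson} to the three factors in turn, we get
\[
\|T_rW\|_3\leq\|T_{\theta/2}T_{\sqrt\e}W\|_2\leq\frac\theta2\,\|T_{\sqrt\e}W\|_2
\leq\frac\theta2\,\|W\|_{1+\e}.
\]
By H\"older's inequality and $0\leq w\leq1$,
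\[
\|W\|_{1+\e}^2\leq\|w\|_{\frac{1+\e}{1-\e}}\int\frac{|W|^2}{w}\,d\gamma
\leq a^{\frac{1-\e}{1+\e}}\int\frac{|W|^2}{w}\,d\gamma,
\]
with the $L^\infty$ norm of $w$ if $\e=1$. For the denominator we use \eqref{borell} with $q=-3$
and $p=1-\e/2$, which is allowed because $r^2\leq\e/8$. Since $w^p\geq w$,
\[
\|T_rw\|_{-3}\geq\|w\|_{1-\frac\e2}\geq a^{\frac{2}{2-\e}}.
\]
These three bounds and H\"older's inequality give
\[
\int\frac{|T_rW|^2}{T_rw}\,d\gamma\leq\frac{\|T_rW\|_3^2}{\|T_rw\|_{-3}}
\leq\frac{\theta^2}{4}\,a^{-\kappa}\int\frac{|W|^2}{w}\,d\gamma,
\]
where
\[
\kappa:=\frac{2}{2-\e}-\frac{1-\e}{1+\e}=\frac{4+5s^2}{2+5s^2+2s^4}\leq\frac{8}{4+3s^2}.
\]
As $e^2<8$, we have $1/a\leq2e^{s^2/2}\leq2^{(4+3s^2)/4}$. Hence $a^{-\kappa}\leq4$, and
\eqref{chi} follows.
\end{proof}

\begin{remark}
Inequality \eqref{chi} is a strong data processing inequality for the $\chi^2$-divergence, or
equivalently a bound on a maximal correlation (see \cite{Ra}), for the Gaussian channel with input
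law $w\,d\gamma/a$.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Quantitative estimates}\label{estimates}

\begin{proof}[Proof of the Main Theorem]
We may assume that $P:=P_\gamma(E)$ is finite. Put
\[
M:=\max\{2,P\},\qquad V:=\frac{1}{M}\,V_{\sqrt3/2},\qquad a:=\frac PM,\qquad
r_0:=\frac{\sqrt3}{2}\cdot\frac{1}{\sqrt{8(1+s^2)}}.
\]
Proposition \ref{properties} gives $|V|\leq1$ and $\|V\|_1\leq a$, and Proposition \ref{deficit}
gives $\frac12e^{-s^2/2}\leq a\leq1$. For $0<r\leq r_0$ we apply Lemma \ref{contraction} with
$\theta=r/r_0$. By \eqref{basic}, its conclusion multiplied by $M$ reads
\[
\|V_r\|_1\leq\frac{r}{r_0}\,P+\Bigl(1-\frac{r}{r_0}\Bigr)\sqrt{2\pi}\,|b(E)|.
\]
We insert this in \eqref{deficit bound} and discard the non-negative contribution of $r>r_0$:
\begin{equation}\label{final}
D(E)\geq\bigl(P-\sqrt{2\pi}\,|b(E)|\bigr)\int_0^{r_0}\Bigl(1-\frac{r}{r_0}\Bigr)r\,dr
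=\frac{P-\sqrt{2\pi}\,|b(E)|}{64(1+s^2)},
\end{equation}
because the integral equals $r_0^2/6$. Finally, \eqref{bathtub} shows that
\[
P-\sqrt{2\pi}\,|b(E)|=D(E)+\sqrt{2\pi}\,\beta(E)\geq\sqrt{2\pi}\,\beta(E),
\]
and \eqref{main} is proved.
\end{proof}

We close with the two consequences drawn in \cite{BBJ}. The \emph{Fraenkel asymmetry} and the
\emph{excess} of $E$ are
\[
\alpha(E):=\min_{\omega\in\Sf^{n-1}}\gamma(E\triangle H_{\omega,s}),\qquad
\Os(E):=\min_{\omega\in\Sf^{n-1}}\int_{\partial^*E}|\nu^E-\omega|^2\,d\Ha^{n-1}_\gamma.
\]
The comparison between $\alpha$ and $\beta$ used below is from \cite{EL,BBJ}, and the formula for
$\Os$ is from \cite{BBJ}. We include their short proofs.

\begin{corollary}\label{cor}
If $\gamma(E)=\phi(s)$ and $P_\gamma(E)<\infty$, then
\[
\alpha(E)^2\leq\frac{256}{\pi}\,(1+s^2)\,e^{-\frac{s^2}{2}}D(E)
\qquad\text{and}\qquad\Os(E)\leq128\,(1+s^2)\,D(E).
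\]
\end{corollary}

\begin{proof}
Passing to the complement if necessary, assume $s\leq0$. Choose $\omega\in\Sf^{n-1}$ with
$b(E)=-|b(E)|\,\omega$ and write $H:=H_{\omega,s}$. The set $H\setminus E$ has measure at least
$\alpha(E)/2$, while the strip $\{s-t\leq\la x,\omega\ra<s\}$ has measure at most $b_st$. Hence
\eqref{bathtub id} gives
\[
\beta(E)\geq\int_{H\setminus E}(s-\la x,\omega\ra)\,d\gamma
\geq\int_0^\infty\Bigl(\frac{\alpha(E)}{2}-b_st\Bigr)_+dt=\frac{\alpha(E)^2}{8b_s},
\]
and the first estimate follows from \eqref{main}. Next, \eqref{divergence} with
$\psi(z)=e^{-|z|^2/2}$ gives $\int_{\partial^*E}\nu^E\,d\Ha^{n-1}_\gamma=-\sqrt{2\pi}\,b(E)$. Thus
$\Os(E)=2\bigl(P_\gamma(E)-\sqrt{2\pi}\,|b(E)|\bigr)$, and the second estimate is \eqref{final}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
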